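# Optimal tangential errors for tensor surface finite elements of every geometric order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the error estimates of Hardering and Praetorius for the connection Laplacian on tensor fields. Adding one symmetric face term to their scheme makes it optimal in the energy, tangential $H^1$ and tangential $L^2$ norms simultaneously. This needs only the normal of the discrete surface and a mesh-independent penalty. On flat elements the $L^2$ order rises from one to two, and we prove that no choice of penalty achieves this for the original scheme. With an improved normal, the geometric $H^1$ order rises from $k$ to $k+1$. For the original quadratic scheme on uniformly refined meshes, we prove a half-order gain that had been observed numerically.

## 1. The problem and previous results

Let $\Gamma\subset\mathbb R^N$ be a smooth compact submanifold of dimension $d\ge1$ without boundary. Fix a tensor rank $n\ge1$. Let $p(x)$ be the orthogonal projection onto $T_x\Gamma$, and put
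$$q=I-p,\qquad P=p^{\otimes n},\qquad Q=I-P.$$
A field $u:\Gamma\to(\mathbb R^N)^{\otimes n}$ is *tangential* if $Pu=u$. Its covariant derivative is $\nabla u=PDu$, where $D$ is the componentwise derivative along $\Gamma$.

Given a tangential $f\in L^2$, we seek the tangential $u\in H^1$ with
$$(\nabla u,\nabla w)+(u,w)=(f,w)\quad\text{for all tangential }w\in H^1. \tag{1}$$
We write $\|\cdot\|$ for the $L^2(\Gamma)$ norm and $\|\cdot\|_j$ for the componentwise $H^j$ norm. Elliptic regularity gives $\|u\|_2\simeq\|f\|$.

Hansbo, Larson and Larsson [HLL] analysed a penalty method for vector fields. Hardering and Praetorius [HP] extended the analysis to tensors and to tangential errors, on hypersurfaces with $d\le3$. The method uses Lagrange elements of degree $r$ on a surface of degree $k$. The penalty has weight $\eta=\beta h^{-2\alpha}$, $0\le\alpha\le1$, and uses a normal of accuracy $O(h^\ell)$, $\ell\ge k$. (In [HP], $r,k,\ell$ are called $k_u,k_g,k_p$.)

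The table compares their orders, with redundant terms removed, to those of the corrected scheme studied here.

| Error | Order in [HP] | Order in Theorem 1 |
|---|---|---|
| energy | $\min\{r,\,k-1+\alpha,\,\ell-\alpha\}$ | $\min\{r,\,k+1,\,\ell-\alpha\}$ |
| normal $L^2$ | energy order $+\,\alpha$ | energy order $+\,\alpha$ |
| tangential $H^1$ | $\min\{r,\,k,\,k+\ell-2\alpha,\,k-1+2\alpha\}$ | $\min\{r,\,k+1,\,\ell,\,2\ell-2\alpha\}$ |
| tangential $L^2$ | $\min\{r+1,\,k+1,\,2\ell-2\alpha,\,k+2\alpha,\,2k-2+2\alpha\}$ | $\min\{r+1,\,k+1,\,2\ell-2\alpha\}$ |

To my knowledge, later work has left three gaps.

1. **Flat elements.** For $k=\ell=1$, the best $L^2$ order in [HP] is one. Demlow and Kilicer [DK] record this as the exceptional case of [HP] and its Stokes sequel [HP2]. They prove second order for a different method, an $H(\mathrm{div})$ interior penalty scheme for Stokes flow on surfaces in $\mathbb R^3$. Their proof requires the signed distances of adjacent vertices from $\Gamma$ to differ by $O(h^3)$. Another route is to recover a better normal first [DGG].

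2. **The geometric $H^1$ order.** For scalar problems the $H^1$ order is $\min\{r,k+1\}$ [D]. The vector and tensor estimates in [HLL, HP, DK] stop at $\min\{r,k\}$; see also the discussion in [NHP].

3. **Even degree.** The experiments in [HP] exceed the proved orders by about one half when $k=2$ and $\alpha$ is small. Hardering, Praetorius and Zavalani [HPZ] prove superconvergence of weighted integrals of geometric errors for even $k$. I know of no proof of the half-order gain for the discrete solution.

Theorems 1 and 2 address the first two gaps. Theorem 3 addresses the third.

## 2. The schemes and the new results

Derivatives and Sobolev norms of piecewise smooth fields are taken elementwise. We make three assumptions.

**(H1)** There are a shape-regular, quasi-uniform simplicial complex $\hat\Gamma_h$ of mesh size $h$ and a homeomorphism $\Phi_h:\hat\Gamma_h\to\Gamma$. It maps each simplex diffeomorphically onto an element $T\subset\Gamma$. Derivatives of each fixed order of these maps and their inverses are bounded uniformly in $h$. The space $V_h$ consists of the continuous tensor fields $v$ for which $v\circ\Phi_h$ is piecewise polynomial of degree at most $r$, where $r\ge1$.

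**(H2)** The discrete surface is $\Gamma_h=X_h(\Gamma)$, with $X_h(x)=x+\xi(x)$. The field $\xi$ is normal, continuous and elementwise smooth. For an integer $k\ge1$,
$$|\xi|+h|D\xi|+h^2|D^2\xi|\lesssim h^{k+1}.$$

**(H3)** An elementwise smooth field $p_h$ of orthogonal projections satisfies
$$|p_h-p|+h|D(p_h-p)|\lesssim h^\ell,$$
and one of the following holds:

- (a) $p_h$ is the tangent projection of $\Gamma_h$ and $\ell=k$. If $k=1$, the elements of $\Gamma_h$ are flat.
- (b) $\ell\ge k+1$.

These assumptions include the setting of [HP]. There $\Gamma_h=\pi_{h,k}(\hat\Gamma_h)$, where $\pi_{h,k}$ is the Lagrange interpolant of the closest-point map $\pi$. Take $\Phi_h=\pi\circ\pi_{h,k}$. Since $(\mathrm{id}-\pi)\circ\pi=0$, (H2) follows from the interpolation estimate for $\pi_{h,k}-\pi$. In case (a), the bound in (H3) follows from (H2). If an improved normal is only known to be $O(h^\ell)$-accurate pointwise, its normalised elementwise $L^2$ projection onto polynomials of degree $\ell-1$ gives (b).

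The assumptions also allow the nodes to lie at distance $O(h^{k+1})$ from $\Gamma$.

Identify fields on $\Gamma_h$ and $\Gamma$ through $X_h$. Put $q_h=I-p_h$, $P_h=p_h^{\otimes n}$ and $Q_h=I-P_h$. On an element $K=X_h(T)$, let $\nabla_Kv=P_hD_K(P_hv)$, where $D_K$ is the derivative along $K$. Define
$$a_h(v,w)=\sum_K\int_K \big(\nabla_Kv:\nabla_Kw+P_hv\cdot P_hw\big),$$
$$s_h(v,w)=\eta\int_{\Gamma_h}Q_hv\cdot Q_hw,\qquad \langle f,w\rangle_h=\int_{\Gamma_h}f\cdot P_hw.$$
The new term is
$$c_h(v,w)=-\frac12\sum_K\int_{\partial K}(\nabla_Kv)\mu_K\cdot Q_h^{\rm out}w,$$
where $\mu_K$ is the outer conormal and $Q_h^{\rm out}$ is the value of $Q_h$ on the neighbouring element.

We seek $u_h\in V_h$ with
$$b_h(u_h,w)+s_h(u_h,w)=\langle f,w\rangle_h\qquad(w\in V_h), \tag{2}$$
for one of two choices of $b_h$.

- **Original scheme (O):** $b_h=a_h$, under (H3a). This is the scheme of [HP] with $k_p=k_g$.
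- **Corrected scheme (C):** $b_h(v,w)=a_h(v,w)+c_h(v,w)+c_h(w,v)$.

The corrected scheme has the same unknowns and uses the same geometric data as [HP]. If an improved normal is available, it is used in all projections, rather than only in the penalty.

On $\Gamma$, write $e=u-u_h$ and
$$\nabla_hv=P_hD(P_hv),\qquad \|v\|_h=\|\nabla_hv\|+\|v\|,\qquad |||v|||^2=\|v\|_h^2+\eta\|Q_hv\|^2.$$
When $\eta$ is bounded below, $|||v|||^2\simeq a_h(v,v)+s_h(v,v)$. Throughout, $h$ is sufficiently small, and constants are independent of $h$ and $\eta$ in the stated ranges.

**Theorem 1 (corrected scheme).** Assume (H1)–(H3), in any dimension and codimension. There is $\eta_0>0$, which may be any positive number if $\ell\ge2$, with the following property. Fix $\Lambda>0$ and let $\eta_0\le\eta\le\Lambda h^{-2}$. Then (C) is symmetric positive definite, and if $u\in H^{r+1}$,
$$
\begin{aligned}
|||e|||+\eta^{1/2}\|Qe\|&\lesssim(h^r+h^{k+1}+\eta^{1/2}h^\ell)\,\|u\|_{r+1},\\
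\|Pe\|_1&\lesssim(h^r+h^{k+1}+h^\ell+\eta h^{2\ell})\,\|u\|_{r+1},\\
\|Pe\|&\lesssim(h^{r+1}+h^{k+1}+\eta h^{2\ell})\,\|u\|_{r+1}.
\end{aligned}
$$

Every weight $\eta=\beta h^{-2\alpha}$ is covered, except that $\beta\ge\eta_0$ is required when $(\ell,\alpha)=(1,0)$. No order is lower than the corresponding order in [HP]. The main gains are these.

- For $r=k=\ell$ and constant $\eta$, the energy, tangential $H^1$ and tangential $L^2$ orders are $k$, $k$ and $k+1$, for **every $k\ge1$**. In [HP] the best energy order is $k-\frac12$, and the best $L^2$ order for $k=1$ is one. No vertex condition like that of [DK] is needed.
- For $\ell=k+1$, the tangential orders are $\min\{r,k+1\}$ and $\min\{r+1,k+1\}$. These are the scalar orders of [D].

**Theorem 2 (lower bound for the original scheme).** Assume (H1), (H2) and (H3a) with $k=1$ and any $r\ge1$. Fix $\eta_0>0$. There are $c>0$ and two smooth exact solutions $u_1,u_2$, independent of $h$ and $\eta$, whose approximations by (O) satisfy
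$$\max_{i=1,2}\|P(u_i-u_{i,h})\|\ge c\min\{1,\eta^{-1}+\eta h^2\}\ge ch\qquad\text{for all }\eta\ge\eta_0.$$

Thus the tangential order $2\min\{\alpha,1-\alpha\}$ of [HP] for $k=\ell=1$ is sharp on every surface and every admissible mesh family. No tuning of the penalty can replace the correction.

For the last theorem, let $d=2$. Fix a triangulated polyhedral surface and a homeomorphism $\Xi$ from it onto $\Gamma$ that is a smooth embedding on each closed macro triangle. Refine the macro triangles uniformly by repeatedly joining edge midpoints. Apply $\Xi$ to the vertices to obtain $\hat\Gamma_h$, and set $\Gamma_h=\pi_{h,2}(\hat\Gamma_h)$.

**Theorem 3 (original quadratic scheme).** On these meshes, let $r=k=\ell=2$, $u\in H^3$ and $\eta=\beta h^{-2\alpha}$, with $\beta>0$ and $0\le\alpha\le1$. Then (O) satisfies
$$
\begin{aligned}
|||e|||&\lesssim h^{\min\{3/2+\alpha,\;2-\alpha\}}\|u\|_3,\\
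\|Pe\|_1+\|Qe\|&\lesssim h^{\min\{3/2+2\alpha,\;2\}}\|u\|_3,\\
\|Pe\|&\lesssim h^{\min\{5/2+2\alpha,\;3,\;4-2\alpha\}}\|u\|_3.
\end{aligned}
$$

The first entry of each minimum is larger by $\frac12$ than in [HP]. For $\alpha=0$ and $\alpha=\frac14$, the energy orders are $1.5$ and $1.75$. The orders measured in [HP, Table 1] are $1.49$ and $1.71$. I make no claim about the similar observations there for $k=4$.

**Origin of the ideas.** The term $c_h$ is the consistency term of the symmetric interior penalty method [A], applied to the discontinuous field $P_hv$. Such terms are used for $H(\mathrm{div})$ elements on surfaces in [LLS, DK]. Here no jump penalty is needed, because the normal penalty controls the jumps. Testing with an interpolated tangential part follows [HP], and Lemma 5 is a version of the non-standard geometry estimate of [HLL]. The pairing of reflected triangles in Section 7 is as in [HPZ] and the earlier work on surface integration cited there. The additional ingredient for flat elements is the cancellation in Lemma 6.

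## 3. Preliminaries

Put $\varepsilon=p_h-p$, $E=P_h-P$ and $\delta=h^\ell+h^{k+1}$. By (H3), $|E|+h|DE|\lesssim h^\ell$ and $|DP_h|\lesssim1$.

The identity $P_h^2=P_h$ gives $E=PE+EP+E^2$. We shall use
$$Q_hP=-EP,\qquad P_hQ=EQ,\qquad |PEP|+|QEQ|\lesssim h^{2\ell}. \tag{3}$$
The same relations hold for $p,q,\varepsilon$. Expanding the tensor power gives
$$E=L(\varepsilon)+O(h^{2\ell}),\qquad L(a):=\sum_{i=1}^n p^{\otimes(i-1)}\otimes a\otimes p^{\otimes(n-i)}. \tag{4}$$

**The forms on $\Gamma$.** Let $g=(DX_h)^TDX_h$ on $T_x\Gamma$, and put $J=\sqrt{\det g}$ and $M=Jg^{-1}$. Differentiating $p\xi=0$ shows that $pD\xi=O(h^{k+1})$. Hence $|J-1|+|M-I|\lesssim h^{k+1}$. A change of variables gives
$$a_h(v,w)=((\nabla_hv)M,\nabla_hw)+(JP_hv,P_hw),$$
$$s_h(v,w)=\eta(JQ_hv,Q_hw),\qquad \langle f,w\rangle_h=(Jf,P_hw).$$
The flux $(\nabla_Kv)\mu_K\,ds_K$ becomes $(\nabla_hv)M\mu_T\,ds_T$.

On a face $F=T^+\cap T^-$, let $\mu$ be the outer conormal of $T^+$. Write $[a]=a^+-a^-$, $\{a\}=\frac12(a^++a^-)$ and $\sigma^\pm=((\nabla_hv)M)^\pm\mu$. Since $\sigma^\pm=P_h^\pm\sigma^\pm$ and $[P_h]=[E]$,
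$$
\begin{aligned}
c_h(v,w)&=-\sum_F\int_F\{\sigma\}\cdot[E]w\\
&=-\frac12\sum_F\int_F\big(\sigma^+\cdot[E]Q_h^-w+\sigma^-\cdot[E]Q_h^+w\big).
\end{aligned}\tag{5}
$$

Define $|a|_\partial^2=h\sum_T\|a|_T\|_{L^2(\partial T)}^2$. The scaled trace inequality reads $|a|_\partial\lesssim\|a\|+h\|Da\|$. Let $\mathcal W_h$ be the space of $H^1(\Gamma)$ fields that are elementwise $H^2$, with norm
$$\|v\|_*=\|v\|_h+|\nabla_hv|_\partial+|v|_\partial.$$
Since $|\nabla_hv|\lesssim|Dv|+|v|$, we have $\|v\|_*\lesssim\|v\|_1+h\|v\|_2$. By (5), for $v,w\in\mathcal W_h$,
$$|c_h(v,w)|\lesssim h^{\ell-1}|\nabla_hv|_\partial|Q_hw|_\partial,\qquad |b_h(v,w)|\lesssim\|v\|_*\|w\|_*. \tag{6}$$

**Discrete estimates.** Let $I_h$ be nodal interpolation into $V_h$. For a fixed smooth matrix field $A$, $v\in V_h$ and $0\le j\le r$,
$$\|Av-I_h(Av)\|+h\|D(Av-I_h(Av))\|\lesssim h^{j+1}\|v\|_j. \tag{7}$$
This is the usual superapproximation estimate. To obtain it in any dimension, apply the $L^\infty$ interpolation estimate on each flat simplex. There the derivatives of $v$ of order $r+1$ vanish, and $\|v\|_{W^{r,\infty}}\lesssim h^{j-r-d/2}\|v\|_{H^j}$.

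Split $v\in V_h$ as $v=v^\parallel+v^\perp$, where $v^\parallel=I_h(Pv)$ and $v^\perp=I_h(Qv)$.

**Lemma 1.** For $v\in V_h$:

- (a) $\|v\|_*\simeq\|v\|_h\simeq\|Pv\|_1+\|v\|$, and $|Q_hv|_\partial\lesssim\|Q_hv\|+h\|v\|$.
- (b) $\|v^\parallel\|_1\lesssim\|v\|_h$, and $\|v^\perp\|_h\lesssim\|Q_hv\|+h\|v\|$.
- (c) If $v=v^\parallel$ and $0\le j\le r$, then $\|Q_hv\|+|Q_hv|_\partial\lesssim(h^{j+1}+h^\ell)\|v\|_j$.

*Proof.* (a) On each element, replace $P_h$ by its value at one point. This changes it by $O(h)$. The polynomial trace inequality then gives
$$|Q_hv|_\partial\lesssim\|Q_hv\|+h\|v\|,\qquad |P_hDv|_\partial\lesssim\|P_hDv\|+h\|Dv\|.$$
The fields $\nabla_hv$ and $D(Pv)$ differ from $P_hDv$ by $O(|v|+h|Dv|)$. The inverse inequality $h\|Dv\|\lesssim\|v\|$ finishes (a).

(b) By (7), $\|v^\parallel-Pv\|_1\lesssim\|v\|$, so the first bound follows from (a). Since $I_h(Pv^\perp)=0$, (7) also gives $\|Pv^\perp\|_1\lesssim\|v^\perp\|$. Therefore
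$$\|v^\perp\|_h\lesssim\|v^\perp\|\lesssim\|Qv\|+h\|v\|\lesssim\|Q_hv\|+h\|v\|.$$

(c) Here $I_h(Qv)=0$. Apply (7), the trace inequality and $Q_h=Q-E$. ∎

**Lemma 2.** For tangential $z\in H^{j+1}$, $1\le j\le r$, there is $z_I\in V_h$ with $z_I=z_I^\parallel$ and
$$\|z-z_I\|_i\lesssim h^{j+1-i}\|z\|_{j+1}\qquad(i=0,1,2).$$
In particular, $\|z-z_I\|_*+h^{-1}|z-z_I|_\partial\lesssim h^j\|z\|_{j+1}$.

*Proof.* Average the elementwise best polynomial approximations of $z$ at the nodes. This gives the standard quasi-interpolant $v\in V_h$ (see [EG]), with $\|z-v\|_i\lesssim h^{j+1-i}\|z\|_{j+1}$ for $0\le i\le j+1$. Put $z_I=v^\parallel$. By (7),
$$\|z-z_I\|\le\|P(z-v)\|+\|Pv-I_h(Pv)\|\lesssim h^{j+1}\|z\|_{j+1}.$$
Inverse inequalities applied to $v-z_I$ give the other bounds. ∎

**Lemma 3.** There is $\eta_0>0$ such that
$$\|v\|_h^2\lesssim b_h(v,v)+\eta_0(JQ_hv,Q_hv)\qquad(v\in V_h). \tag{8}$$
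For (O), and for (C) with $\ell\ge2$, any $\eta_0>0$ works. Consequently $|||v|||^2\lesssim b_h(v,v)+s_h(v,v)$ on $V_h$ whenever $\eta\ge\eta_0$.

*Proof.* The claim is immediate for (O). For (C), put $A^2=a_h(v,v)+\eta_0(JQ_hv,Q_hv)$. By (6) and Lemma 1,
$$|c_h(v,v)|\lesssim h^{\ell-1}\|v\|_h(\|Q_hv\|+h\|v\|).$$
If $\ell\ge2$, this is at most $C(\eta_0)hA^2$. If $\ell=1$ and $\eta_0\ge1$, it is at most $C(\eta_0^{-1/2}+h)A^2$, with $C$ independent of $\eta_0$. In either case we can arrange $2|c_h(v,v)|\le A^2/2$. ∎

## 4. Consistency

Let $u$ solve (1), and put $S=\nabla u$. With the componentwise surface divergence, (1) reads $-P\operatorname{div}S+u=f$. Define
$$\rho_f(w)=b_h(u,w)-\langle f,w\rangle_h,\qquad \mathcal C_u(w)=\sum_F\int_FS\mu\cdot[E]w.$$
The next lemma shows that $\mathcal C_u$ is the leading inconsistency of (O), and that the face term cancels it.

**Lemma 4.** For $w\in\mathcal W_h$,
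$$|a_h(u,w)-\langle f,w\rangle_h-\mathcal C_u(w)|+|c_h(u,w)+\mathcal C_u(w)|+|c_h(w,u)|\lesssim\delta\|u\|_2\|w\|_*.$$

*Proof.* Since $P_h(DP_h)P_h=0$ and $Q_hu=-Eu$,
$$\nabla_hu=S+E\,Du-P_h(DP_h)Eu. \tag{9}$$
Thus $|(\nabla_hu)M-S|\lesssim\delta(|u|+|Du|)$. The first line of (5) now bounds the second term of the lemma by $C\delta h^{\ell-1}\|u\|_2|w|_\partial$. By (6), the third term is at most $Ch^{2\ell-1}\|u\|_1\|w\|_*$. Both bounds suffice.

For the first term, work modulo errors of size $\delta\|u\|_2\|w\|_h$. Then $a_h(u,w)-\langle f,w\rangle_h$ equals
$$(S,\nabla_hw)+(u-f,P_hw).$$
We have $\nabla_hw=D(P_hw)-Q_h(DP_h)w$ and $Q_hS=-ES$. So we may replace $\nabla_hw$ by $D(P_hw)$. Elementwise integration by parts and the equation give
$$(S,D(P_hw))+(u-f,P_hw)=\mathcal C_u(w)-(Q\operatorname{div}S,P_hw).$$
The last inner product is an admissible error, because $P_hQ=EQ$. ∎

To treat both schemes together, put $\gamma=0$ for (C). For (O), let $\gamma$ be the smallest number such that
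$$|\mathcal C_u(v)|\le\gamma\|u\|_2\|v\|\quad\text{for all tangential }u\in H^2\text{ and all }v\in V_h.$$
Since $|\mathcal C_u(w)|\lesssim h^{\ell-1}\|u\|_2|w|_\partial$, we always have $\gamma\lesssim h^{\ell-1}$.

For both schemes, with $v\in V_h$ and $z,z_I$ as in Lemma 2,
$$|\rho_f(v)|\lesssim\|u\|_2\big(\delta\|v\|_h+\gamma\|Q_hv\|\big), \tag{10}$$
$$|\rho_f(z-z_I)|\lesssim\delta h^j\|u\|_2\|z\|_{j+1}. \tag{11}$$
For (C), these follow directly from Lemmas 1, 2 and 4. For (O), we must also estimate $\mathcal C_u$. The preceding bound for $\mathcal C_u(w)$ gives (11). For (10), Lemmas 1 and 4 and (6) give
$$
\begin{aligned}
|\mathcal C_u(v^\perp)|&\lesssim\gamma\|u\|_2(\|Q_hv\|+h\|v\|),\\
|\mathcal C_u(v^\parallel)|&\lesssim|c_h(u,v^\parallel)|+\delta\|u\|_2\|v\|_h
\lesssim\big(h^{\ell-1}(h^2+h^\ell)+\delta\big)\|u\|_2\|v\|_h.
\end{aligned}
$$
These suffice because $\gamma h\lesssim\delta$.

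The duality argument needs a better bound for smooth test fields.

**Lemma 5.** For scalar $\phi\in W^{1,1}(\Gamma)$,
$$\Big|\int_\Gamma\varepsilon\phi\Big|+\Big|\int_\Gamma E\phi\Big|\lesssim h^{k+1}\|\phi\|_{W^{1,1}}.$$

*Proof.* This is immediate under (H3b). Under (H3a), regard $D\xi$ as an $N\times N$ matrix that vanishes on normal vectors. Then $q_h(p+D\xi)=0$, so $\varepsilon p=qD\xi+O(h^{2k})$. Since $\varepsilon=\varepsilon p+p\varepsilon+\varepsilon^2$,
$$\varepsilon=qD\xi+(qD\xi)^T+O(h^{2k}).$$
By (4), both $\varepsilon$ and $E$ are therefore, up to $O(h^{k+1})$, linear in $D\xi$ with fixed smooth coefficients. The field $\xi$ is globally Lipschitz and $O(h^{k+1})$. Integration by parts on $\Gamma$ proves the claim. ∎

For $\ell=1$, the face term also produces a quadratic expression in $E$. Estimating it by absolute values gives only $O(h)$. The following lemma gains the missing order.

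**Lemma 6.** Let $\ell=1$. For each Cartesian component $\mu_c$ of $\mu$ and each $\phi\in W^{1,1}(\Gamma)$,
$$\Big|\sum_F\int_F[E]\{E\}P\,\mu_c\,\phi\Big|\lesssim h^2\|\phi\|_{W^{1,1}}.$$

*Proof.* Here (H3a) holds with $k=1$, so $p_h$ is elementwise constant. The $L^1$ trace inequality gives $\sum_F\int_F|\phi|\lesssim h^{-1}\|\phi\|_{W^{1,1}}$. We may therefore discard $O(h^3)$ terms in the factor multiplying $\phi$.

*Step 1: reduction to rank one.* By (4),
$$[E]\{E\}P=L([\varepsilon])L(\{\varepsilon\})P+O(h^3).$$
A term in which the two perturbations act on different tensor slots contains the factors $[\varepsilon]p=O(h)$ and $p\{\varepsilon\}p=O(h^2)$. The remaining terms sum to $L([\varepsilon]\{\varepsilon\}p)$. Moreover, (3) gives
$$q[\varepsilon]\{\varepsilon\}p=(q[\varepsilon]q)\{\varepsilon\}p+q[\varepsilon](p\{\varepsilon\}p)=O(h^3).$$
With $G=\varepsilon p=-q_hp$, it follows that
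$$[E]\{E\}P=L([G]^T\{G\})+O(h^3).$$
The coefficients of $L$ are smooth and can be absorbed into $\phi$. It suffices to treat $[G_a]\cdot\{G_b\}\,\mu_c\phi$, where $G_a$ is the $a$-th column of $G$.

*Step 2: rewriting as jumps.* Let $\tau$ be a unit vector tangent to $F$. By continuity of $\xi$, the vector $\tau+D_\tau\xi$ is tangent to both adjacent elements of $\Gamma_h$. Hence $[\varepsilon]\tau=-[\varepsilon]D_\tau\xi=O(h^2)$. Consequently
$$[G_a]=\mu_a[\varepsilon]\mu+O(h^2).$$
Put $t_b=([\varepsilon]\mu)\cdot\{G_b\}$ and $Z=G^TG$. Then
$$[G_a]\cdot\{G_b\}=\mu_at_b+O(h^3),\qquad [Z_{ab}]=\mu_at_b+\mu_bt_a+O(h^3).$$
Permuting indices as in the formula for Christoffel symbols yields
$$2\,[G_a]\cdot\{G_b\}\,\mu_c=[Z_{ab}]\mu_c+[Z_{cb}]\mu_a-[Z_{ac}]\mu_b+O(h^3).$$

*Step 3: integration by parts.* If $\mathbf e_c$ is the $c$-th Cartesian unit vector, then
$$\sum_F\int_F[Z_{ab}]\mu_c\phi=\sum_T\int_T\operatorname{div}(Z_{ab}\,\phi\,p\mathbf e_c).$$
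The terms in which $Z$ is not differentiated are bounded using $Z=O(h^2)$. Since $Z=pq_hp$ and $q_h$ is constant on $T$,
$$DZ=-(Dp)\varepsilon p-p\varepsilon(Dp).$$
This is linear in $\varepsilon$ with fixed smooth coefficients. Lemma 5 bounds the remaining term. ∎

**Lemma 7.** For both schemes and every tangential $z\in H^2$,
$$|\rho_f(z)|\lesssim h^{k+1}\|u\|_2\|z\|_2.$$

*Proof.* The last term of (9) vanishes if $\ell=1$. If $\ell\ge2$, it equals $-P(DP)Eu+O(h^{2\ell-1})|u|$, and $2\ell-1\ge k+1$. The same expansions hold for $z$.

Insert them in $a_h(u,z)-\langle f,z\rangle_h$ and subtract (1). Replacing $J$ by $1$ and $M$ by $I$ costs $O(h^{k+1})\|u\|_2\|z\|_2$. So do the terms quadratic in $E$, and the mass and load error $(u-f,PEPz)$. Each remaining term has the form $\int E_{ij}\phi$. Here $\phi$ is a smooth coefficient times a component of $u$ or $Du$ and a component of $z$ or $Dz$. Thus $\|\phi\|_{W^{1,1}}\lesssim\|u\|_2\|z\|_2$, and Lemma 5 proves the claim for (O).

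For (C), we must also bound $c_h(u,z)$ and $c_h(z,u)$. If $\ell\ge2$, (6) gives the sufficient bound $Ch^{2\ell-1}\|u\|_2\|z\|_2$. If $\ell=1$, use the second line of (5), together with $Q_h^\pm z=-E^\pm z$ and (9). This gives
$$c_h(u,z)=\sum_F\int_FS\mu\cdot[E]\{E\}Pz+O(h^2)\|u\|_2\|z\|_2.$$
Apply Lemma 6, with $\phi$ a product of components of $S$ and $z$. The term $c_h(z,u)$ is treated identically. ∎

## 5. Error estimates and proof of Theorem 1

**Proposition 8.** Consider either scheme, with $\eta_0$ as in Lemma 3 and $\eta_0\le\eta\le\Lambda h^{-2}$. If $\|u\|_{r+1}=1$, then
$$
\begin{aligned}
|||e|||+\eta^{1/2}\|Qe\|&\lesssim\mathcal E:=h^r+h^{k+1}+\eta^{1/2}h^\ell+\eta^{-1/2}\gamma,\\
\|Pe\|_1+\|e\|_*&\lesssim\mathcal E_1:=h^r+\delta+\eta h^{2\ell}+\eta^{-1}\gamma,\\
\|Pe\|&\lesssim\mathcal E_0:=h^{r+1}+h^{k+1}+\eta h^{2\ell}+\eta^{-1}\gamma(h+\gamma).
\end{aligned}
$$

Theorem 1 is the case $\gamma=0$, together with Lemma 3.

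*Proof.* Write $e=\chi+v$, where $\chi=u-u_I$ and $v=u_I-u_h$. Lemma 2 gives
$$\|\chi\|_1+\|\chi\|_*+|||\chi|||\lesssim h^r,\qquad \|Q_hu_I\|\lesssim h^{r+1}+h^\ell.$$
By (2),
$$b_h(e,w)=\rho_f(w)+s_h(u_h,w)\qquad(w\in V_h). \tag{12}$$
From $1\lesssim\eta\lesssim h^{-2}$ and $\gamma\lesssim1$ we obtain
$$\eta^{1/2}(h^{r+1}+h^\ell)+\delta\lesssim\mathcal E,\qquad
\big(\eta^{-1/2}+\eta^{1/2}h^2+\eta^{1/2}h^\ell\big)\mathcal E\lesssim\mathcal E_1. \tag{13}$$

*Energy error.* Taking $w=v$ in (12) gives
$$b_h(v,v)+s_h(v,v)=-b_h(\chi,v)+\rho_f(v)+s_h(u_I,v).$$
Lemma 3, (6), (10) and (13) imply $|||v|||\lesssim\mathcal E$. Hence $|||e|||\lesssim\mathcal E$ and
$$\|Q_hv\|+\|Q_hu_h\|\lesssim\eta^{-1/2}\mathcal E. \tag{14}$$
Also $\|Qe\|\lesssim\|Q_he\|+h\|e\|\lesssim\eta^{-1/2}\mathcal E$.

*Tangential $H^1$ error.* By Lemma 1,
$$|b_h(v,v^\perp)|\lesssim\|v\|_h(\|Q_hv\|+h\|v\|_h),\qquad \|Q_hv^\parallel\|\lesssim(h^2+h^\ell)\|v\|_h.$$
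Take $w=v^\parallel$ in (12). Using (10), (14) and $\gamma\le\eta^{1/2}\mathcal E$, we find
$$|b_h(v,v^\parallel)|\lesssim\big(h^r+\delta+\eta^{1/2}(h^2+h^\ell)\mathcal E\big)\|v\|_h\lesssim\mathcal E_1\|v\|_h.$$
Insert these bounds in (8) and absorb the term $h\|v\|_h^2$. Since $\|Q_hv\|\lesssim\mathcal E_1$, this gives $\|v\|_h\lesssim\mathcal E_1$. Lemma 1(a) and the bounds for $\chi$ prove the second estimate.

*Tangential $L^2$ error.* Let $z$ solve (1) with datum $\psi=Pe$, so that $\|z\|_2\lesssim\|\psi\|$. Choose $z_I$ by Lemma 2 with $j=1$. Symmetry of $b_h$ and (12) give
$$\langle\psi,e\rangle_h=b_h(e,z-z_I)+\rho_f(z_I)+s_h(u_h,z_I)-\rho_\psi(e).$$
The left side is $\|\psi\|^2+O(h\mathcal E_1\|\psi\|)$. By (6), (10), (11), (14) and Lemma 7,
$$
\begin{aligned}
|b_h(e,z-z_I)|&\lesssim h\mathcal E_1\|\psi\|,\\
|\rho_f(z_I)|&\lesssim(h^{k+1}+\delta h)\|\psi\|,\\
|\rho_\psi(\chi)|+|\rho_\psi(v)|&\lesssim(\delta h^r+\delta\mathcal E_1+\gamma\eta^{-1/2}\mathcal E)\|\psi\|
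\lesssim(h\mathcal E_1+\mathcal E^2)\|\psi\|.
\end{aligned}
$$
For the penalty term, apply Lemma 1(c) to $z_I$ with $j=\min\{r,2\}$. With (13) and (14), this yields
$$|s_h(u_h,z_I)|\lesssim\eta^{1/2}\mathcal E\,(h^{r+1}+h^3+h^\ell)\|\psi\|\lesssim(\mathcal E^2+h\mathcal E_1)\|\psi\|.$$
Thus $\|Pe\|\lesssim h^{k+1}+h\mathcal E_1+\mathcal E^2\lesssim\mathcal E_0$, where we used $2r\ge r+1$ and $\ell\ge k$. ∎

## 6. Proof of Theorem 2

Here $P_h$ is elementwise constant, so $\nabla_h=P_hD$. Put
$$\lambda=\min\{1,\eta^{-1}+\eta h^2\}.$$
Then $h\le\lambda$ and $\eta^{-1}\lesssim\lambda$. Constants with a subscript $u$ may depend on the chosen smooth solution. We show that the minimal discrete energy is too large for one solution when $\eta$ is large, and too small for another when $\eta$ is small.

We first note that $(DP)P$ does not vanish identically. Otherwise, by transposition, $DP=(DP)P+P(DP)=0$. Then $p$, which is a multiple of a partial trace of $P$, would be locally constant. Each component of $\Gamma$ would be an open and compact subset of an affine $d$-plane, which is impossible.

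**Step 1: the energy defect.** The discrete solution minimises
$$\mathcal J(v)=a_h(v,v)+s_h(v,v)-2\langle f,v\rangle_h+(f,u)$$
over $V_h$. The minimum is $\mathcal D(u)=(f,u)-\langle f,u_h\rangle_h$.

By (3), $(f,u)-\langle f,u\rangle_h=O_u(h^2)$. Testing (2) with $u_h$ gives $\|P_hu_h\|+\eta^{1/2}\|Q_hu_h\|\le C_u$, and hence $\|Qe\|=\|Qu_h\|\le C_u(h+\eta^{-1/2})$. Since $\langle f,e\rangle_h=(Jf,Pe+Ee)$,
$$|\mathcal D(u)|\le C_u\big(\|Pe\|+h^2+h\eta^{-1/2}\big)\le C_u\big(\|Pe\|+h^{1/2}\lambda\big). \tag{15}$$
It therefore suffices to find $u_1,u_2$ with $\max_i|\mathcal D(u_i)|\gtrsim\lambda$.

Write $v=u_I+w$ and $\chi=u-u_I$. Then
$$\mathcal J(v)=a_h(w,w)+2R(w)+s_h(v,v)+O_u(h^2), \tag{16}$$
where
$$R(w)=a_h(u_I,w)-\langle f,w\rangle_h=\rho_f(w)-a_h(\chi,w).$$
Indeed, the remainder in (16) is
$$a_h(\chi,\chi)-2\rho_f(\chi)+\rho_f(u)+(f,u)-\langle f,u\rangle_h,$$
which is $O_u(h^2)$ by Lemma 2, (11) and Lemma 7.

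**Step 2: large penalties.** Choose a smooth tangential $u=u_1$ for which $\Psi:=QDu=(DP)u$ is not identically zero.

Let $v=u_I+w\in V_h$ be arbitrary. We have $\|Q_hw\|\le\|Q_hv\|+C_uh$. By (10) and $\gamma\lesssim1$,
$$|R(w)|\le C_u\big(h\,a_h(w,w)^{1/2}+\|Q_hv\|+h\big).$$
Young's inequality in (16) gives
$$\mathcal J(v)\ge c\big(\|P_hw\|^2+\eta\|Q_hv\|^2\big)-C_u(h+\eta^{-1}). \tag{17}$$

Since $\Psi=Q\Psi$ and $Q=Q_h+E$,
$$\|\Psi\|^2=(\Psi,Du)=(\Psi,Q_hDv)+(\Psi,E\,Dv)-(\operatorname{div}\Psi,u-v).$$
As $Q_h$ is elementwise constant, inverse inequalities give
$$\|Q_hDv\|\lesssim h^{-1}\|Q_hv\|,\qquad \|E\,Dv\|\le C_uh+C\|w\|.$$
It follows that
$$\|\Psi\|^2\le C_u\big(h^{-1}\|Q_hv\|+\|P_hw\|+h\big).$$
For small $h$, the sum $h^{-1}\|Q_hv\|+\|P_hw\|$ is thus bounded below by a positive constant. By (17),
$$\mathcal D(u_1)\ge c_u\min\{1,\eta h^2\}-C_u(h+\eta^{-1}).$$

If $\kappa\ge1$ and $\eta\ge\kappa/h$, then $h+\eta^{-1}\le2h\le2\eta h^2/\kappa$. We can therefore fix $\kappa$ so large that, for small $h$,
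$$\mathcal D(u_1)\gtrsim\lambda\qquad\text{whenever }\eta\ge\kappa/h. \tag{18}$$

**Step 3: small penalties.** Let $\eta_0\le\eta\le\kappa/h$. For smooth tangential $u$ and a local orthonormal tangent frame $(\tau_i)$, differentiating $S=PS$ gives
$$y:=Q\operatorname{div}\nabla u=\sum_i(D_{\tau_i}P)\nabla_{\tau_i}u.$$
This is a first-order operator in $u$ with nonzero principal symbol. Choose $\zeta\in\mathbb R^N$ and a smooth tangential $u_0$ with $(D_{p\zeta}P)u_0\not\equiv0$. For $u=\cos(\omega\,\zeta\cdot x)u_0$, the norm $\|y\|$ tends to infinity with $\omega$, while $\|u\|$ stays bounded. Hence, for any $\theta>0$, there is a smooth tangential $u=u_2$ with
$$\|y\|=1,\qquad\|u\|\le\theta.$$

Put $y_h=I_hy$. Since $Py=0$, as $h\to0$ we have
$$R(y_h)\to(S,Dy)=-(\operatorname{div}S,y)=-1,\qquad a_h(y_h,y_h)\to\|(DP)y\|^2\le C.$$
Here $C$ depends only on $\Gamma$ and $n$. Also $\|y_h\|\to1$ and $\|Q_hu_I\|\le C\theta h+C_uh^2$.

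Take $w=ty_h$ in (16), with $t>0$. For $h$ below a threshold depending on $u$,
$$\mathcal D(u_2)\le-t+C_1\eta(t^2+\theta^2h^2)+C_uh^2,$$
where $C_1$ is independent of $\theta$ and $u$. Choose $\theta=(4C_1\kappa)^{-1}$ and $t=(2C_1\eta)^{-1}$. Since $\eta h\le\kappa$,
$$\mathcal D(u_2)\le\frac1\eta\Big(-\frac1{4C_1}+\frac1{16C_1}+C_u\kappa h\Big)\le-\frac1{8C_1\eta}$$
for small $h$. In this range $\lambda\le(1+\kappa^2)/\eta$, so $|\mathcal D(u_2)|\gtrsim\lambda$. Together with (15) and (18), this proves Theorem 2. ∎

## 7. Proof of Theorem 3

By Proposition 8, it suffices to improve the general bound $\gamma\lesssim h$ to
$$\gamma\lesssim h^{3/2}. \tag{19}$$

For a quadratic Lagrange node $x$, let $\varphi_x$ be its scalar basis function and $\omega_x$ its support. Put
$$\Theta_x=\sum_{T\subset\omega_x}\int_{\partial T}\varphi_x\,E|_T\otimes\mu_T.$$
Always $|\Theta_x|\lesssim h^3$. Call $x$ *regular* if its counterpart $\bar x$ in the refined macro mesh lies in the interior of a macro triangle.

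**Step 1: regular nodes satisfy $|\Theta_x|\lesssim h^4$.** The point $\bar x$ is a vertex or an edge midpoint of a uniform triangular lattice. Reflection in $\bar x$ therefore pairs the triangles containing it. Let $T,T^*$ be the elements corresponding to such a pair.

Parametrise the associated triangles of $\hat\Gamma_h$ by affine maps $A,A^*$ on the reference triangle, giving reflected vertices the same preimage. Then $\varphi_x$ has the same pullback on both. Smoothness of $\Xi$ gives
$$A^*-A=O(h),\qquad \partial A^*=-\partial A+O(h^2).$$

Put $Y=\pi\circ A$ and $U=I_2Y-Y$, where $I_2$ is quadratic interpolation on the reference triangle. Define $Y^*,U^*$ likewise. Third derivatives of $Y$ are cubic in $\partial A$, so $\partial^3Y=O(h^3)$ and $\partial^3(Y+Y^*)=O(h^4)$. By linearity of interpolation,
$$\|U\|_{C^1}\lesssim h^3,\qquad\|U+U^*\|_{C^1}\lesssim h^4.$$

For an $N\times2$ matrix $B$ of full rank, let $\mathcal P(B)=B(B^TB)^{-1}B^T$. At the point $\pi(Y+U)\in T$,
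$$p_h=\mathcal P(h^{-1}\partial(Y+U)),\qquad p=\mathcal P(h^{-1}\partial Y)+O(h^3).$$
The matrices $h^{-1}\partial Y$ are bounded and uniformly of full rank. Therefore
$$\varepsilon=\mathcal P'(h^{-1}\partial Y)\,(h^{-1}\partial U)+O(h^3).$$
The map $\mathcal P$ is even, so $\mathcal P'$ is odd. Since $h^{-1}\partial Y^*=-h^{-1}\partial Y+O(h)$, we obtain $\varepsilon^*=\varepsilon+O(h^3)$ at corresponding points. By (4), $E^*=E+O(h^3)$.

The parametrisations $\pi(Y+U)$ and $\pi(Y^*+U^*)$ have opposite derivatives up to $O(h^2)$. Thus the outer conormals are opposite up to $O(h)$, and the length elements agree up to a factor $1+O(h)$. The contributions of $T$ and $T^*$ to $\Theta_x$ cancel up to $O(h^4)$, as claimed.

**Step 2: summation.** Write $v=\sum_xv_x\varphi_x\in V_h$, so that $\sum_xh^2|v_x|^2\simeq\|v\|^2$. Recall that
$$\mathcal C_u(v)=\sum_T\int_{\partial T}S\mu_T\cdot E|_T\,v.$$
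Let $S_x$ be the componentwise mean of $S$ on $\omega_x$. The trace, Poincaré and Cauchy–Schwarz inequalities give
$$\sum_{T\subset\omega_x}\int_{\partial T}|S-S_x|\lesssim h\|DS\|_{L^2(\omega_x)},\qquad |S_x|\lesssim h^{-1}\|S\|_{L^2(\omega_x)}.$$
Hence
$$|\mathcal C_u(v_x\varphi_x)|\lesssim|v_x|\Big(h^3\|DS\|_{L^2(\omega_x)}+h^{-1}|\Theta_x|\,\|S\|_{L^2(\omega_x)}\Big).$$
Let $\Sigma_h$ be the union of the patches of the non-regular nodes. Summing over $x$ and using Step 1,
$$|\mathcal C_u(v)|\lesssim\big(h^2\|S\|_1+h\|S\|_{L^2(\Sigma_h)}\big)\|v\|.$$

The set $\Sigma_h$ lies within distance $O(h)$ of finitely many fixed smooth arcs, the images of the macro edges. Integrating the trace inequality over parallel arcs gives $\|S\|_{L^2(\Sigma_h)}\lesssim h^{1/2}\|S\|_1$. This proves (19), and with it Theorem 3. ∎
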